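\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mX}{\mathcal X}
\newcommand{\mY}{\mathcal Y}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{Enriques Surfaces -- Brauer classes and a real sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J28; 14F22, 14J27}
\keywords{Enriques surface, Brauer group, Barth--Peters family, real points, isogeny, Kummer surface}

\begin{abstract}
Garbagnati and Sch\"utt constructed two series of families of Enriques surfaces, indexed by an integer $N$,
whose general member loses its Brauer class on the K3 cover precisely when $N$ is odd.
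This note gives an elementary proof of their theorems which does not use Beauville's criterion.
For the first series, the Brauer class is read off from a sphere of real points on a single K3 surface.
A $2$-isogeny carries the result over to the second series, where the covers are Kummer surfaces.
\end{abstract}

\maketitle

\section{Introduction}

A complex Enriques surface $Z$ has exactly one non-zero Brauer class,
and whether this class survives on the K3 cover $\pi:X\to Z$ depends on the moduli of $Z$.
Beauville showed that it dies if and only if the covering involution negates some divisor class
of square $2$ modulo $4$ \cite[Cor.~5.7]{Beau}.
The first explicit examples, due to Garbagnati--van Geemen (see \ref{ss:rigid}) and Hulek--Sch\"utt \cite{HS},
had $\rho(X)=20$.
Garbagnati and Sch\"utt \cite{GS} then found examples with moduli.
Inside the Barth--Peters family they singled out one-dimensional families $\mX_N$ of K3 surfaces
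with general transcendental lattice $\langle 2N\rangle+U(2)$.
For $N>1$ the general member inherits an Enriques involution $\tau$ (see Section \ref{s:BP}).
Our aim is a simpler proof of their main result.

\begin{Theorem}[{\cite[Thm.~1]{GS}}]
\label{thm}
Suppose that $N>1$ and that $X_N\in\mX_N$ has Picard number $19$.
Then $\pi^*\Br(X_N/\tau)$ is zero for odd $N$ and is $\Z/2\Z$ for even $N$.
\end{Theorem}

A Shioda--Inose structure attaches to $\mX_N$ a family $\mY_N$ of Kummer surfaces.
Its general member comes with two Enriques involutions if $N>1$, and with one if $N=1$ (see Section \ref{s:Km}).

\begin{Theorem}[{\cite[Thm.~2]{GS}}]
\label{thm2}
Suppose that $N\geq 1$ and that $Y_N\in\mY_N$ has Picard number $19$. Let $\sigma$ be any of these Enriques involutions.
Then $\pi^*\Br(Y_N/\sigma)$ is zero for odd $N$ and is $\Z/2\Z$ for even $N$.
\end{Theorem}

In \cite{GS} both theorems are deduced from Beauville's criterion.
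For Theorem \ref{thm} the deduction is short, and the weight lies on the criterion.
Its proof involves two Hochschild--Serre spectral sequences,
the normal form of an Enriques involution on cohomology, Wu's formula and the Pontryagin square.
One can save one of the spectral sequences, though none of the other tools,
by using Beauville's result in the form stated by Skorobogatov and Valloni \cite[Thm.~2.4]{SV}.
The recent computations for Lieberman involutions \cite{HN} and for Enriques manifolds \cite{FRTV} also build on his work.
For Theorem \ref{thm2}, the proof in \cite{GS} further requires an integral basis of the N\'eron--Severi group,
a computer check for even $N$, and separate constructions of divisors for odd $N>1$ and for $N=1$.

We replace all this by a look at one member of the Barth--Peters family:
\[
w^2+x+x^{-1}+t^4=3,\qquad \tau(x,w,t)=(x^{-1},-w,-t).
\]
The real points with $x>0$ form a sphere on which $\tau$ is the antipodal map.
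The quotient $\R\mathbb P^2$ represents the Brauer class,
so the pull-back of this class is intersection with the sphere modulo $2$.
The sphere gives a $(-2)$-vector in the general transcendental lattice $U+U(2)$,
and this leaves only one possibility for the linear form.
Theorem \ref{thm} follows.
For Theorem \ref{thm2} we push a $2$-chain forward along an isogeny; the N\'eron--Severi group of $Y_N$ is never computed.

The idea of starting from a non-integral class modulo $2$ and viewing its pull-back as a linear form on the transcendental lattice
is Beauville's \cite[Prop.~3.4]{Beau}, and the form that we find agrees with \cite[Prop.~5.3]{Beau}.
Deformation arguments for this class occur in \cite[Rem.~5.8]{Beau} and \cite[Section 2]{HN}.
The sphere itself is a classical object, the vanishing cycle of the node which appears when the constant $3$ is lowered to $2$.

Section \ref{s:basics} collects the standard facts that we use and describes the Brauer class by chains.
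Section \ref{s:BP} recalls the construction of the families $\mX_N$, with proofs of what we need.
Theorem \ref{thm} is proved in Section \ref{s:geom}, and Theorem \ref{thm2} in Section \ref{s:Km}.

\section{Basic Properties}
\label{s:basics}

All surfaces are complex. General references are \cite[Ch.~VIII]{BHPV} and \cite[Section 2]{HS}.

\subsection{Lattices}
We write $U$ for the hyperbolic plane, $L(n)$ for the lattice $L$ with its form scaled by $n$, and $+$ for orthogonal sums.
Homology and cohomology of a smooth projective surface are identified by Poincar\'e duality.
The transcendental lattice of a K3 surface $S$ is $T(S)=\NS(S)^\perp\subset H^2(S,\Z)$.
An involution which negates the $2$-form is called non-symplectic; it acts as $-1$ on $T(S)$.
An Enriques involution, i.e.~one without fixed points, is non-symplectic and has invariant lattice $U(2)+E_8(-2)$.

\subsection{Elliptic fibrations}
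\label{ss:ell}
Up to sign and reflections in $(-2)$-classes, a hyperbolic plane in $\NS(S)$
is spanned by the fibre and the zero section of an elliptic fibration.
The reducible fibres correspond to the irreducible root systems in the orthogonal complement of this plane in $\NS(S)$.

Now let $S$ be an elliptic K3 surface $y^2=x(x^2+a(t)x+b(t))$ with a section $R$ of order two,
where $a$, $b$ and the $x$-coordinate of $R$ are even in $t$.
Compose $\imath:(x,y,t)\mapsto(x,y,-t)$ with translation by $R$.
This gives an involution $\sigma$ which negates $dt\wedge dx/y$.
The following test is well known (cf.~\cite[3.6]{HS}).

\begin{Lemma}
\label{lem:free}
Assume that the fibres at $t=0,\infty$ are smooth or multiplicative.
Then $\sigma$ is an Enriques involution if and only if $R$ passes through the node of each singular Weierstrass fibre among these two.
\end{Lemma}

\begin{proof}
Only these two fibres can contain fixed points, and $\imath$ fixes their identity components pointwise.
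If such a fibre is smooth, then $\sigma$ acts on it as a non-trivial translation.
If it is singular, then $\imath$ preserves each of its components and nodes.
When $R$ passes through the node of the Weierstrass fibre, $\sigma$ therefore turns the cycle of components half way round and has no fixed point on it.
Otherwise $\sigma$ preserves the identity component, a rational curve, and so has a fixed point.
\end{proof}

\subsection{Shioda--Inose structures}
The Kummer families in Section \ref{s:Km} are defined through the following result,
for which see \cite[Thm.~5.7 and its proof, Thm.~6.3]{Mo}.

\begin{Theorem}[Morrison]
\label{thm:Mo}
Let $\jmath$ be a symplectic involution of a projective K3 surface $S$
which exchanges two orthogonal copies of $E_8(-1)$ in $\NS(S)$.
Then the minimal resolution of $S/\jmath$ is a Kummer surface with transcendental lattice isometric to $T(S)(2)$.
\end{Theorem}

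\subsection{Brauer classes and chains}
\label{ss:chains}
For a smooth projective surface $V$, the Kummer sequence gives a functorial isomorphism
\begin{equation}
\label{eq:Kummer}
\Br(V)[2]=H^2(V,\Z/2\Z)/\{\text{divisor classes}\}.
\end{equation}
For a K3 surface $S$, the unimodular intersection form identifies this group with $\Hom(T(S),\Z/2\Z)$.
An Enriques surface has Brauer group $\Z/2\Z$.

Let $\sigma$ be a non-symplectic involution of $S$.
Choose a path $\gamma$ from some point $p$ to $\sigma(p)$.
As $S$ is simply connected, there is an integral $2$-chain $D$ with
\begin{equation}
\label{eq:D}
\partial D=\gamma+\sigma\gamma.
\end{equation}
Then $\delta=D-\sigma D$ is a cycle, and we put
\[
\chi_\sigma: T(S)\to\Z/2\Z,\qquad \xi\mapsto \delta\cdot\xi \bmod 2.
\]

\begin{Lemma}
\label{lem:chi}
The following hold for every choice of $\gamma$ and $D$.
\begin{enumerate}
\item If $\sigma$ is an Enriques involution, then $\chi_\sigma$ is the pull-back of the non-zero element of $\Br(S/\sigma)$.
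\item If $\sigma$ has a fixed point, then $\chi_\sigma=0$.
\end{enumerate}
In particular, $\chi_\sigma$ does not depend on these choices.
\end{Lemma}

\begin{proof}
(1) Let $\pi:S\to Z$ be the quotient map.
Since $\partial(\pi D)=2\,\pi\gamma$, the chain $\pi D$ defines a class $\beta\in H_2(Z,\Z/2\Z)$
whose image under the Bockstein map is the class of the loop $\pi\gamma$.
This loop does not lift to a closed path, so it generates $\pi_1(Z)=H_1(Z,\Z)=\Z/2\Z$.
Hence $\beta$ is not the reduction of an integral class, and by \eqref{eq:Kummer} it represents the non-zero Brauer class.
Its pull-back is the full preimage $D+\sigma D\equiv\delta \bmod 2$.

(2) Let $\eta$ be a path from a fixed point to $p$.
The loop $\eta+\gamma-\sigma\eta$ bounds a $2$-chain $E$.
Then $c=D-E-\sigma E$ is a cycle with $\delta=c-\sigma c$.
Since $\sigma$ negates every $\xi\in T(S)$, we get $\delta\cdot\xi=2\,c\cdot\xi$.
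\end{proof}

\section{Barth--Peters family}
\label{s:BP}

This section only sets up the surfaces in Theorem \ref{thm}.
The constructions come from \cite{BP}, \cite{MN}, \cite{HS} and \cite[Section 3]{GS}.

\subsection{The family $\mX$ and its involution}
\label{ss:X}
Consider the elliptic K3 surfaces
\begin{equation}
\label{eq:X}
X:\quad y^2=x(x^2+a(t)x+1),\qquad a(t)=t^4+a_2t^2+a_0.
\end{equation}
A root of $a^2-4$ of multiplicity $n$ gives a fibre of type $I_n$.
The only other singular fibre lies at $\infty$ and has type $I_{16}$.
Number its components $\Theta_i$ cyclically, $i\in\Z/16\Z$, so that the zero section $O$ meets $\Theta_0$.
The two-torsion section $P=(0,0)$ meets $\Theta_8$. Translation by $P$ is
\[
\jmath(x,y,t)=(1/x,\,-y/x^2,\,t),
\]
and we set $\tau=\imath\circ\jmath$.
If $a_0=\pm2$, then $P$ misses the node of the fibre $y^2=x(x\pm1)^2$ at $t=0$.
By Lemma \ref{lem:free}, $\tau$ is thus an Enriques involution exactly when $a_0^2\neq4$.
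As in \cite[Section 4]{vGS}, the curves
\begin{equation}
\label{eq:E8}
O,\Theta_{-2},\dots,\Theta_4\qquad\text{and}\qquad P,\Theta_6,\dots,\Theta_{12}
\end{equation}
span two orthogonal copies of $E_8(-1)$. Both $\jmath$ and $\tau$ exchange them.

Let $B\subset\C^2$ be the set of $(a_0,a_2)$ for which $a^2-4$ has simple roots.
It is Zariski open, hence connected.
Over $B$ the only singularity of the Weierstrass model is the $A_{15}$ point at $\infty$,
which is resolved by the same blow-ups throughout.
So the surfaces $X$ form a smooth proper family over $B$.
On this family $\tau$ acts freely, because an even polynomial has no simple root at $0$.

For $X$ over $B$, the invariant lattice $U(2)+E_8(-2)$ of $\tau$
is the orthogonal sum of the diagonal $E_8(-2)\subset 2E_8(-1)$ and a lattice $L$ perpendicular to the curves \eqref{eq:E8}.
Then $L(1/2)$ is even and unimodular of signature $(1,1)$, so $L\cong U(2)$.
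We obtain primitive sublattices of $H^2(X,\Z)$, locally constant over $B$:
\[
M=L+2E_8(-1)\subset\NS(X),\qquad T=M^\perp\cong U+U(2).
\]
The last isometry holds because $M$ has only one primitive embedding into the K3 lattice up to isometry \cite[Thm.~1.14.4]{Ni}.
Thus $\tau$ is the involution which fixes $L$, exchanges the two copies of $E_8(-1)$ and negates $T$.
The surfaces \eqref{eq:X} have two moduli, as one sees from the positions of their singular fibres.
Hence they include the general members of the irreducible two-dimensional family $\mX$ of $M$-polarised K3 surfaces, the Barth--Peters family.

\subsection{Specialisation to $\mX_N$}
Let $e,f$ be a basis of the summand $U$ of $T$ with $e^2=f^2=0$ and $e\cdot f=1$.
For $N\geq1$, the subfamily $\mX_N\subset\mX$ is defined by requiring $e-Nf$ to be algebraic.
As $U$ splits off the K3 lattice, a member $X_N$ of Picard number $19$ has
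\begin{equation}
\label{eq:TN}
\NS(X_N)=M+\Z(e-Nf),\qquad T(X_N)=\Z(e+Nf)+U(2).
\end{equation}

\begin{Proposition}
\label{prop:XN}
The equation \eqref{eq:X} specialises to $X_N$.
\begin{enumerate}
\item If $N>1$, then $X_N$ lies over $B$, so $\tau$ is an Enriques involution on $X_N$.
\item If $N=1$, then $a_0^2=4$, so $\tau$ has fixed points on $X_1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The fibre and zero section of \eqref{eq:X} span a hyperbolic plane in $M$.
Its complement $W\subset M$ is even and negative definite with root system $A_{15}$.
By \ref{ss:ell} the plane defines an elliptic fibration on $X_N$,
which deforms to the fibration \eqref{eq:X} on the nearby general members of $\mX$.
Its reducible fibres are given by the root system of $W+\langle-2N\rangle$.
This is $A_{15}$ for $N>1$ and $A_{15}+A_1$ for $N=1$.

In particular the $I_{16}$ fibre does not degenerate.
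Keep it at $\infty$ during the deformation and use the two-torsion section to write $y^2=x(x^2+a(t)x+b(t))$.
Then $b$ is a non-zero constant and $a$ has degree four, also in the limit.
So we can normalise to $b=1$ and $a=t^4+a_2t^2+a_1t+a_0$ holomorphically in the parameters, and $a_1=0$ by continuity.

Any further reducible fibre lies at a multiple root of the even polynomial $a^2-4$.
For $N>1$ there is none. For $N=1$ there is exactly one, which by symmetry lies at $t=0$.
\end{proof}

\section{Geometric construction}
\label{s:geom}

\subsection{A real sphere}
We now make the cycle $\delta$ from \ref{ss:chains} explicit for the involution $\tau$.

\begin{Proposition}
\label{prop:sphere}
On every surface $X$ over $B$ one can choose $\gamma$ and $D$ such that $\delta\in T$ and $\delta^2=-2$.
\end{Proposition}

\begin{proof}
Apply Ehresmann's theorem to the family of quotients $X/\tau$ along a path in $B$, and lift to the double covers.
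This relates any two members by an orientation preserving diffeomorphism which commutes with $\tau$ and respects $T$.
Hence it suffices to treat one member. We take $a=t^4-3$, for which $a^2-4=(t^4-1)(t^4-5)$ has simple roots.

Substitute $y=ixw$.
The complement of $O$, $P$ and the fibre at $\infty$ becomes the smooth affine surface
\[
w^2+x+x^{-1}+t^4=3,\qquad\text{with}\quad\tau(x,w,t)=(x^{-1},-w,-t).
\]
Its real points with $x=\exp(r)>0$ form the set
\[
\Sigma=\{(r,w,t)\in\R^3:\ w^2+2\cosh r+t^4=3\}.
\]
Along each ray from the origin, the left-hand side grows from $2$ to $\infty$ with positive derivative.
So $\Sigma$ is a smooth sphere, and $\tau$ acts on it as the antipodal map $(r,w,t)\mapsto(-r,-w,-t)$.

Let $D$ be the hemisphere $t\geq0$, and let $\gamma$ be the arc of its oriented boundary from a point to its antipode.
Then \eqref{eq:D} holds, and $\delta=D-\tau D$ is the fundamental cycle of $\Sigma$.
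This class is orthogonal to $2E_8(-1)$ because $\Sigma$ misses the curves \eqref{eq:E8}.
It is orthogonal to $L$ because $\tau$ fixes $L$ and negates $\delta$. Hence $\delta\in T$.

Finally, as $\Sigma$ consists of real points, multiplication by $i$ maps its tangent bundle isomorphically onto its normal bundle, reversing the orientation.
So $\delta^2$ is minus the Euler number of the sphere.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}
\label{ss:proof}
By Proposition \ref{prop:XN}, the surface $X_N$ lies over $B$.
Write the class from Proposition \ref{prop:sphere} as $\delta=ke+lf+u$ with $u\in U(2)$.
Since $2kl+u^2=-2$ and $4\mid u^2$, both $k$ and $l$ are odd.
We evaluate $\chi_\tau$ on the two summands of $T(X_N)$ in \eqref{eq:TN}:
\[
\delta\cdot U(2)\subset2\Z,\qquad \delta\cdot(e+Nf)=kN+l\equiv N+1 \bmod 2.
\]
Thus $\chi_\tau=0$ if and only if $N$ is odd.
By Lemma \ref{lem:chi}(1), $\chi_\tau$ generates $\pi^*\Br(X_N/\tau)$. \qed

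\section{Kummer Surfaces}
\label{s:Km}

\subsection{The families $\mY_N$ and their involutions}
\label{ss:Y}
For any surface $X$ as in \eqref{eq:X}, the minimal resolution of $X/\jmath$ is the $2$-isogenous elliptic surface
\[
Y:\quad y^2=x(x-a(t)-2)(x-a(t)+2).
\]
By \eqref{eq:E8} and Theorem \ref{thm:Mo}, it is a Kummer surface with $T(Y)\cong T(X)(2)$. In particular $\rho(Y)=\rho(X)$.
The family $\mY_N$ arises in this way from $\mX_N$.

Let $\tau_\pm$ be the composition of $\imath$ with translation by the section $P_\pm=(a\pm2,0)$ of $Y$.
At $\infty$ both sections pass through the node of the Weierstrass fibre $y^2=x(x-1)^2$.
The fibre at $t=0$ is smooth unless $a_0^2=4$. In that case it has a node at $(0,0)$,
and exactly one of $P_+,P_-$ passes through it.
By Lemma \ref{lem:free} and Proposition \ref{prop:XN},
both of $\tau_\pm$ are Enriques involutions on $Y_N$ if $N>1$, and exactly one is if $N=1$.
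These are the involutions in Theorem \ref{thm2}.

\subsection{The dual isogeny}
The isogeny dual to $X\dashrightarrow Y$ is
\[
g:Y\dashrightarrow X,\qquad (x,y,t)\mapsto\left(\frac{y^2}{4x^2},\ \frac{y\,(a(t)^2-4-x^2)}{8x^2},\ t\right).
\]
It commutes with $\imath$ and maps both $P_+$ and $P_-$ to $P$. Hence
\begin{equation}
\label{eq:equiv}
g\circ\tau_\pm=\tau\circ g.
\end{equation}

\begin{Proposition}
\label{prop:isog}
For every $(a_0,a_2)\in\C^2$, the map $g^*:T(X)\to T(Y)$ is bijective and $\chi_{\tau_\pm}\circ g^*=\chi_\tau$.
\end{Proposition}

\begin{proof}
As $g$ has degree two, $g^*$ embeds $T(X)(2)$ isometrically into $T(Y)$.
These lattices have the same rank and discriminant by \ref{ss:Y}, so $g^*$ is bijective.

The map $g$ is a morphism outside a finite $\tau_\pm$-stable subset of $Y$.
The complement of this subset is still connected and simply connected,
so we may choose the path $\gamma$ and the chain $D$ for $\tau_\pm$ inside it.
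By \eqref{eq:equiv}, the images $g\gamma$ and $gD$ are an admissible choice for $\tau$.
For $\xi\in T(X)$, the projection formula now gives
\[
(D-\tau_\pm D)\cdot g^*\xi=(gD-\tau\,gD)\cdot\xi.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
By Lemma \ref{lem:chi}(1) and Proposition \ref{prop:isog},
the group $\pi^*\Br(Y_N/\sigma)$ vanishes if and only if $\chi_\tau$ vanishes on $T(X_N)$.
For $N>1$, we saw in \ref{ss:proof} that this happens exactly when $N$ is odd.
For $N=1$, the involution $\tau$ has a fixed point on $X_1$ by Proposition \ref{prop:XN},
so $\chi_\tau=0$ by Lemma \ref{lem:chi}(2). \qed

\subsection{The example of Garbagnati and van Geemen}
\label{ss:rigid}
The last argument does not involve the Picard number.
Whenever $a_0=-2$, the involution $\tau_+$ acts freely on $Y$ while $\tau$ has fixed points on $X$, so $\pi^*\Br(Y/\tau_+)=0$.
For $a=t^4-2$ this recovers their example $y^2=x(x-t^4)(x-t^4+4)$ of Picard number $20$, described in \cite[7.10]{GS}.

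\end{document}
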